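# Undular bore theory for non-integrable Gardner-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the step problem for the Whitham system of $u_t+f(u)_x+u_{xxx}=0$ when the flux is a small analytic perturbation of the cubic Gardner flux. This includes weak steps at a non-degenerate inflection point of any analytic flux. Without using integrability of the perturbed equation, we prove that twelve of the sixteen Gardner wave patterns persist. The trigonometric bore generically does not. According to the sign of an explicit integral, each of the two cnoidal–trigonometric patterns becomes either one strictly hyperbolic fan, or two fans separated by an expanding plateau of uniform periodic waves. We compute the width of the plateau and show that in both cases the trailing edge lies exactly at the threshold of modulational instability. The two patterns that contain an algebraic soliton are left open.

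## I. INTRODUCTION

The generalized Korteweg–de Vries (KdV) equation

$$u_t+f(u)_x+u_{xxx}=0\tag{1}$$

models long dispersive waves with a nonlinear flux $f$. The cubic truncation $f=3u^2-2\alpha u^3$ gives the integrable Gardner equation. Higher powers of $u$ arise, for example, for internal waves in a three-layer fluid [1], and they destroy integrability. A shift and scaling of $u$ and a Galilean transformation reduce the Gardner flux to $2\nu u^3$, with $\nu=-\operatorname{sgn}\alpha$. We therefore take

$$f=F',\qquad F=\tfrac12\nu u^4+\epsilon G(u,\epsilon),\qquad \nu=\pm1,\tag{2}$$

and consider the step

$$u(x,0)=u^-\quad(x<0),\qquad u(x,0)=u^+\quad(x>0).\tag{3}$$

Gurevich and Pitaevskii [2] described the KdV undular bore as a self-similar solution of Whitham's modulation equations [3]. Driscoll and O'Neil [4] found Riemann invariants for the cubic flux. For $\nu=1$, Marchant [5] discovered the trigonometric bore, a fan along which two characteristic speeds coincide (see also [6]). Kamchatnov et al. [7] then classified all steps for the Gardner equation, finding eight regions of the $(u^-,u^+)$ plane for each sign of $\alpha$. El, Hoefer and Shearer [8] interpreted trigonometric bores as contact dispersive shocks. Several of the patterns have since been derived by inverse scattering [9,10].

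All these constructions depend on integrability. Without it, the usual tool is El's fitting method [11], applied to two-layer flows in [12]. It predicts the edges of a bore but assumes that the modulation solution exists. Benzoni-Gavage, Mietka and Rodrigues [13] analysed the characteristic fields of non-integrable Whitham systems near the harmonic and soliton limits. Ozdemir, Demirci and Peker Dobie [14] recently treated a convex quartic flux by weakly nonlinear theory and fitting. These works do not construct the whole bore, and they do not decide whether the classification of [7] survives the loss of integrability.

In this paper we answer that question in fourteen of the sixteen regions. Fix $u^\pm$ off the lines $u^\pm=0$ and $u^-=\pm u^+$. Let $G$ be real analytic for $|u|\le3\max|u^\pm|$ and small $\epsilon$, and write $G(u)=G(u,0)$. The reflection $u\to-u$, $G(u,\epsilon)\to G(-u,\epsilon)$ allows us to assume $u^->0$. We prove the following for all sufficiently small $\epsilon\ne0$.

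1. In the twelve regions without a trigonometric bore, the Gardner pattern persists for every $G$.
2. Let $\nu=1$ and $-u^-<u^+<0$. Suppose that the function $\chi(u^-,a)$ defined in (31) has no zero for $0\le a\le4(u^+)^2$. If $\epsilon\chi<0$, the step is resolved by a single fan. If $\epsilon\chi>0$, it is resolved by two fans separated by a uniform periodic wave, whose width in $x/t$ is given by (41).
3. In both cases of item 2, the trailing edge has the exact speed
$$s^-=f'(u^-)-\frac{f''(u^-)^2}{f'''(u^-)}.\tag{4}$$
4. Each bore is strictly hyperbolic at all interior points, converges to the Gardner bore as $\epsilon\to0$, and is the only bore in a fixed neighbourhood of it.

Like the classification in [7], these are statements about the modulation equations. We do not prove that they give the long-time asymptotics of (1).

Section II describes the periodic waves. Section III reduces the modulation system to a normal form that takes the place of the Riemann invariants. Section IV constructs and classifies the solutions, and Section V contains the conclusions.

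## II. PERIODIC SOLUTION OF THE PERTURBED GARDNER EQUATION

A travelling wave $u(\xi)$, $\xi=x-Vt$, satisfies

$$u_\xi^2=Q(u)\equiv2B+2Au+Vu^2-2F(u).\tag{5}$$

A periodic wave oscillates between two simple zeros $c\pm\Delta$ of $Q$. We put $a=\Delta^2$ and $p=(B,A,V)$, and denote the wavelength by $L$. The action $W(p)=\oint u_\xi\,du$ satisfies

$$\nabla W=\Big(L,\ \oint u\,d\xi,\ \oint\tfrac12u^2d\xi\Big),\qquad \partial_\epsilon W\big|_{\epsilon=0}=-\oint G\,d\xi.\tag{6}$$

Suppose these two zeros stay away from the other zeros of $Q$. Weierstrass preparation then gives $Q=[a-(u-c)^2]\tilde Q(u)$, with $a$, $c$ and $\tilde Q>0$ analytic in $(p,\epsilon)$. The substitution $u=c+\sqrt a\cos\theta$ shows that $W$ is analytic, including at $a=0$.

For $\epsilon=0$ we write

$$Q=\nu[a-(u-c)^2][(u+c)^2-b],\qquad b=\Sigma^2,\tag{7}$$

so that

$$B=-\tfrac\nu2(c^2-a)(c^2-b),\qquad A=\nu c(a-b),\qquad V=\nu(2c^2+a+b).\tag{8}$$

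The relevant waves have $c>0$ and $\Delta<\nu(2c-\Sigma)$ with $\Sigma\ge0$. The two quadratic factors in (7) are then coprime, so $(c,a,b)$ are local coordinates. The harmonic limit is $a=0$ and the soliton limit is $\Delta=\nu(2c-\Sigma)$. For $\nu=1$, the nonlinear trigonometric waves form the surface $b=0$.

To describe the limits for general $\epsilon$, let $y$ be a non-degenerate critical point of $Q$, and set

$$H=\tfrac12Q(y),\qquad I_1=\oint(u-y)\,d\xi,\qquad I_2=\oint\tfrac12(u-y)^2d\xi.\tag{9}$$

Then $(H,y,V)$ are local coordinates, and

$$dA+y\,dV=[f'(y)-V]\,dy,\qquad dH=dB+y\,dA+\tfrac12y^2dV.\tag{10}$$

**(a) Harmonic limit.** Here $y$ is a maximum of $Q$. With $k^2=f'(y)-V$ we have $H=\frac12k^2a+O(a^2)$. The formulae for an anharmonic oscillator [15] give, up to $O(H^2)$,

$$L=\frac{2\pi}k\Big[1+\Big(\frac{5f''^2}{24k^6}-\frac{f'''}{8k^4}\Big)H\Big],\qquad \frac{I_1}L=-\frac{f''H}{2k^4},\qquad \frac{I_2}L=\frac H{2k^2},\tag{11}$$

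where the derivatives of $f$ are taken at $y$.

**(b) Soliton limit.** Here $y$ is a minimum of $Q$. Put $H=-\delta^2$ and $\lambda^2=V-f'(y)$. Then

$$L=L^r+L^s\ln\delta,\qquad I_j=I_j^r+\delta^2I_j^s\ln\delta,\qquad L^s|_{\delta=0}=-2/\lambda,\tag{12}$$

with coefficients analytic in $(\delta^2,y,V,\epsilon)$.

To see this, choose an analytic coordinate $\rho$ near $y$ in which $Q=2(\rho^2-\delta^2)$. Each integral is an analytic term plus a term $\int_\delta^{\rho_0}\varphi(\rho)(\rho^2-\delta^2)^{-1/2}d\rho$, with $\varphi$ analytic and $\rho_0$ small. The odd part of $\varphi$ contributes an analytic function of $\delta^2$. The even powers $\rho^{2n}$ contribute integrals $J_n$ with

$$J_0=\ln\frac{\rho_0+\sqrt{\rho_0^2-\delta^2}}{\delta},\qquad 2nJ_n=\rho_0^{2n-1}\sqrt{\rho_0^2-\delta^2}+(2n-1)\delta^2J_{n-1}.$$

Summation gives (12), since $\varphi(0)=2/\lambda$ for $L$ and $\varphi(0)=0$ for $I_1$ and $I_2$.

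For $\epsilon=\delta=0$ one has $V=\nu(2y^2+4c^2)$ and $\lambda^2=4\nu(c^2-y^2)$. Direct integration gives $I_2=\lambda-2y\arccos(y/c)$ for $\nu=1$, and $I_2=2y\operatorname{arcosh}(y/c)-\lambda$ for $\nu=-1$. In both cases the derivative at fixed $y$ is

$$I_{2V}=\lambda/(8c^2)>0.\tag{13}$$

## III. NORMAL FORM OF THE MODULATION SYSTEM

### A. The Whitham modulation equations

Conservation of waves and the averaged conservation laws for $u$ and $u^2/2$ read

$$(1/L)_t+(V/L)_x=0,\quad \bar u_t+(V\bar u+A)_x=0,\quad \tfrac12(\overline{u^2})_t+(\tfrac12V\overline{u^2}-B)_x=0.\tag{14}$$

By (6), they take Whitham's action form [3]

$$(\partial_t+V\partial_x)\nabla W=L\,Sp_x,\qquad S=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.\tag{15}$$

Where the Hessian $W''$ is invertible, this is $p_t+Mp_x=0$ with $M=V-L(W'')^{-1}S$. A solution depending on $s=x/t$ satisfies

$$\sigma W''dp=S\,dp,\qquad \sigma=(V-s)/L.\tag{16}$$

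Thus, where $p$ is not constant, $s$ is an eigenvalue of $M$ and $dp$ is an eigenvector.

We use the following known facts for $\epsilon=0$. The quantities

$$r_{1,2}=\tfrac\nu4(\Sigma\mp\nu\Delta)^2,\qquad r_3=\nu c^2\tag{17}$$

are Riemann invariants [4,7]. That is, $\partial p/\partial r_j$ solves (16) with $s=v_j$, where

$$v_j=V-\frac{2L}{\partial L/\partial r_j},\qquad V=2\sum r_j,\qquad L=\int_0^{\pi/2}\frac{2\,d\theta}{\sqrt{r_3-r_1\cos^2\theta-r_2\sin^2\theta}}.\tag{18}$$

For $r_1<r_2<r_3$ one has $v_1<v_2<v_3$ and $\partial v_2/\partial r_2>0$ [16].

Since $\partial L/\partial r_j\ne0$, the Hessian is invertible, and by continuity this holds at $r_1=r_2$ as well. Expanding (18) there gives $v_3\to6r_3$ and

$$v_{1,2}=6(r_1+r_2-r_3)\mp3(r_2-r_1)+O\big((r_2-r_1)^2\big),\qquad r_2-r_1=\Delta\Sigma.\tag{19}$$

For $\epsilon\neq0$ we have no Riemann invariants, and we work with (16) directly.

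### B. The harmonic and soliton edges

The edge expansions below agree with those of [13]. We derive them in a form that can be integrated uniformly in $\epsilon$. Combining the rows of (16) and using (10), we obtain

$$\sigma\,dL=dV,\qquad \sigma(dI_1+L\,dy)=[V-f'(y)]\,dy,\qquad \sigma(dI_2+I_1dy)=dH.\tag{20}$$

**(a) Harmonic edge.** Insert (11) and put $\tau=V-s$. At $H=0$ the system is triangular:

$$\begin{aligned}(\tau-2k^2)\,dH&=0,\\(\tau+k^2)\,dy&=\frac{\tau f''}{2k^4}\,dH,\\(\tau-2k^2)\,dV&=\tau\Big[f''dy-\Big(\frac{5f''^2}{12k^4}-\frac{f'''}{4k^2}\Big)dH\Big].\end{aligned}\tag{21}$$

Hence $f'(y)$ is a simple eigenvalue of $M$. The group velocity $f'(y)-3k^2$ is a double eigenvalue, with left eigenvector $dH\propto da$. Setting $\tau=2k^2$, we see that it has a right eigenvector with $da\ne0$ exactly when

$$3k^2f'''(y)=f''(y)^2.\tag{22}$$

This is the known threshold of modulational instability of small waves [13,14].

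**(b) Soliton edge.** Put $\sigma=\delta\zeta$, and let primes on $y$ and $V$ denote $d/d\delta$. Equations (20) become

$$\begin{aligned}V'&=\zeta\delta\,(L_\delta+L_yy'+L_VV'),\\ \lambda^2y'&=\zeta\delta\,[I_{1\delta}+(I_{1y}+L)y'+I_{1V}V'],\\ -2&=\zeta\,[I_{2\delta}+(I_{2y}+I_1)y'+I_{2V}V'].\end{aligned}\tag{23}$$

By (12), the coefficients are analytic in $(\delta,\omega,y,V,\epsilon)$, where $\omega=\delta\ln\delta$. At $\delta=\omega=0$ the system reduces to

$$V'=-2\zeta/\lambda,\qquad y'=0,\qquad \zeta I_{2V}V'=-2.$$

By (13), it has two non-degenerate solutions, $\zeta=\pm(\lambda/I_{2V})^{1/2}$. The implicit function theorem gives two branches $(\zeta,y',V')$, analytic in $(\delta,\omega,y,V,\epsilon)$.

In the coordinates $(\delta,y,V)$, the forms multiplying $\sigma$ in (20) have determinant $-2LI_{2V}[1+o(1)]/(\lambda\delta)$. The forms on the right have determinant $2\delta\lambda^2$. The product of the three roots $\sigma$ is the ratio of these determinants, so the third root satisfies $\sigma L\to\lambda^2$.

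The system is therefore strictly hyperbolic for small $\delta>0$. Its lowest speed $v_1$ tends to $f'(y)$, while $v_2$ and $v_3$ tend to $V$ and correspond to $\zeta>0$ and $\zeta<0$ respectively. Along these two branches $s=V-\zeta\delta L$, and

$$\frac{ds}{d\delta}=\Big[\frac{2\zeta}\lambda+o(1)\Big]\ln\delta\qquad(\delta\to0),\tag{24}$$

uniformly in the parameters.

The equation for $(y,V)$ on the branch $\zeta>0$ is continuous in $\delta\ge0$ and analytic in $(y,V,\epsilon)$. It thus has a unique solution with

$$y(0)=u^+,\qquad V(0)=\nu[2(u^+)^2+4(c^+)^2],$$

and this solution depends analytically on $(c^+,\epsilon)$. We call this curve, together with its continuation, $\Gamma(c^+)$. By (24), $s$ strictly decreases as $\Gamma(c^+)$ leaves the edge, on an interval of $\delta$ independent of $\epsilon$. At the edge, $\bar u=y+I_1/L\to u^+$.

### C. Reduction away from the soliton edge

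Consider a small fixed neighbourhood of a compact arc of unperturbed states that avoids the soliton limit. The arc may meet $a=0$ and $b=0$. For small $\epsilon$, the matrix $M$ is analytic there. It has a simple eigenvalue $v_3$ and a complementary invariant plane $\Pi$. Denote its eigenvalues on $\Pi$ by $v\pm\sqrt{\mathcal D}$, where $v$ and $\mathcal D$ are analytic.

For $\epsilon=0$ we have $\mathcal D=\kappa^2ab$, with $\kappa=(v_2-v_1)/[2(r_2-r_1)]>0$. Both $v$ and $\kappa$ are symmetric in $r_1,r_2$, hence analytic in $(c,a,b)$. By (19),

$$v=\nu(3a+3b-6c^2)+O(ab),\qquad \kappa=3+O(ab).\tag{25}$$

For $\epsilon\ne0$, equations (21) show that $\mathcal D$ still vanishes on $a=0$. We keep $\kappa$ as the same function of $p$, and *define*

$$b=\mathcal D/(\kappa^2a).$$

Then $(c,a,b)$ remain analytic coordinates, and (25) holds up to analytic terms of order $\epsilon$. For $a>0$, the system is strictly hyperbolic exactly when $b>0$.

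At $\epsilon=0$ the plane $\Pi$ is $dc=0$. So $(da,db)$ are coordinates on $\Pi$, and $dc$ is $\epsilon$ times an analytic combination of them. In these coordinates, let $N$ be the traceless matrix of $M-v$ on $\Pi$.

Since $da$ is a left eigenvector on $a=0$, the first row of $N$ has the form $a(-n_1,n_2)$, with $n_1,n_2$ analytic. At $\epsilon=0$ the eigenvalues $\pm\kappa\Delta\Sigma$ have eigenvectors $(\Delta,\pm\nu\Sigma)$. It follows that $n_1=O(\epsilon)$ and $n_2=\nu\kappa+O(\epsilon)$.

We now write $b=\Sigma^2$ and let $\Sigma$ take both signs. The eigenvector for $s=v+\kappa\Delta\Sigma$ obeys $a(-n_1da+n_2db)=\kappa\Delta\Sigma\,da$. With $\eta=n_1/n_2$ and $\beta=\kappa/n_2$, this gives the normal form

$$\frac{d\Sigma}{d\Delta}=\beta+\eta\frac\Delta\Sigma,\qquad \frac{dc}{d\Delta}=\epsilon(\gamma_1\Delta+\gamma_2\Sigma),\qquad s=v+\kappa\Delta\Sigma.\tag{26}$$

Here $\beta=\nu+O(\epsilon)$, $\eta=O(\epsilon)$, $\gamma_1$ and $\gamma_2$ are analytic in $(c,\Delta^2,\Sigma^2,\epsilon)$. The sheet $\Sigma>0$ carries the second characteristic family and the sheet $\Sigma<0$ carries the first. The points $(c,\Delta,\pm\Sigma)$ represent the same periodic wave. Lifting characteristic directions to such a double cover is a standard device for systems of mixed type [17].

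Multiplication by $\Sigma$ turns (26) into an analytic vector field with $\dot\Delta=\Sigma$ and $\dot\Sigma=\eta\Delta+\beta\Sigma$. Along its trajectories, (25) and (26) give

$$ds/d\Delta=[9+O(\epsilon)]\,\Sigma\qquad\text{at }\Delta=0,\ \Sigma\ne0,\tag{27}$$

$$ds/d\Sigma=\kappa\Delta>0\qquad\text{at }\Sigma=0,\ \Delta>0,\ \eta\ne0.\tag{28}$$

Finally, the identity $-\det N=\kappa^2ab$ shows that at $a=0$ the only non-zero entry of $N$ is $N_{21}=\kappa^2b/n_2$. Hence **the line $a=b=0$ is exactly the threshold (22)**.

### D. Splitting of the double characteristic

Let $\nu=1$. On the surface $b=0$, with $a>0$, the double eigenvalue has a single eigenvector, for which $db/da=\eta$. A fan with two equal speeds must lie in this surface, so it requires $\eta=0$.

We compute $\eta$ to first order in $\epsilon$. The calculation uses the Jordan structure of coalescing characteristics, as does the work of Bridges and Ratliff [18].

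Put $\langle X,Y\rangle=X^TSY$ and $e(z)=(z^2/2,-z,1)$. Every null vector of this form with non-zero last component is a multiple of some $e(z)$. Expand the coordinate map as $p(c,a,b,\epsilon)=p_0+\epsilon p_1+\cdots$, and put $e_0=e(-c)$ and $k^2=4c^2-a$. On $b=0$, equations (8) give

$$\partial_ap_0=e_0,\qquad \langle e_0,\partial_ap_0\rangle=\langle e_0,\partial_cp_0\rangle=0,\qquad \langle e_0,\partial_bp_0\rangle=k^2/2.\tag{29}$$

The eigenvector is

$$X=\partial_ap+\eta\,\partial_bp+O(\epsilon)\,\partial_cp.$$

Since $N$ is nilpotent and non-zero, $X$ lies in both the kernel and the range of $M-v$. Since $SM$ is symmetric, it follows that $\langle X,X\rangle=0$. Write $\eta=\epsilon\chi+O(\epsilon^2)$ and $\Lambda=\langle e_0,p_1\rangle$. The vector $e_0$ does not depend on $a$, so the first-order term of $\langle X,X\rangle=0$ is

$$\partial_a\Lambda+\tfrac12k^2\chi=0.\tag{30}$$

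To find $\Lambda$, consider $\phi(p,z,\epsilon)=e(z)^TW''e(z)$. On $b=0$ we have $X\propto e(z)$ with $z=-c+O(\epsilon)$, and $W''e(z)\propto Se(z)$. Therefore $\phi=\phi_z=0$ there.

Differentiate the identity $\phi=0$ in $a$ and $c$ at $\epsilon=0$. By (29), this shows that $\nabla_p\phi=\phi_B\,Se_0$. Differentiation in $\epsilon$ then gives $\phi_B\Lambda+\phi_\epsilon=0$.

The curve $a\mapsto p_0(c,a,0)$ is a straight line with direction $e_0$. So by (6),

$$\phi_B=\partial_a^2L,\qquad \phi_\epsilon=-\partial_a^2\oint G\,d\xi.$$

On this line $u=c+\sqrt a\cos\theta$, $d\xi=d\theta/(u+c)$ and $L=2\pi/k$. We conclude that

$$\chi(c,a)=-\frac2{k^2}\,\partial_a\Lambda,\qquad \Lambda=\frac{2k^5}{3\pi}\,\partial_a^2\int_0^{2\pi}\frac{G(c+\sqrt a\cos\theta)}{2c+\sqrt a\cos\theta}\,d\theta.\tag{31}$$

By analyticity, for $0\le a<4c^2$,

$$\eta=\epsilon\,[\chi(c,a)+O(b)+O(\epsilon)].\tag{32}$$

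To evaluate $\chi$, write $G(u)=G(-c)+(u+c)G_1(u)$. Let $\overline{G_1}$ be the mean of $G_1(c+\sqrt a\cos\theta)$ over $\theta$. Then

$$\Lambda=G(-c)+\tfrac43k^5\,\partial_a^2\overline{G_1}.$$

For $G=\sum_{n\le6}g_nu^n$ we get $\partial_a^2\overline{G_1}=\frac34(g_5+4cg_6)$, and so

$$\chi=5\sqrt{4c^2-a}\;(g_5+4cg_6).\tag{33}$$

Moreover, **$\chi$ vanishes identically only if $G$ is a polynomial of degree at most four**, that is, only if the equation is again a Gardner equation to first order.

Indeed, if $\chi\equiv0$, then $k^5\partial_a^2\overline{G_1}$ is independent of $a$, and letting $k\to0$ shows that it is zero. At $a=0$ this says

$$G_1^{(4)}(c)=\int_0^1w^4G^{(5)}\big((2w-1)c\big)\,dw=0$$

for all small $c>0$. All the moments $\int_0^1w^4(2w-1)^ndw$ are positive, so every Taylor coefficient of $G^{(5)}$ at the origin vanishes.

## IV. CLASSIFICATION OF THE SOLUTIONS FOR THE STEP PROBLEM

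### A. Key ingredients

By a *bore* we mean a continuous family of waves $p(s)$, $s^-\le s\le s^+$, with the following properties.

- At $s^-$ it reaches the harmonic limit about the left state.
- At $s^+$ it reaches a soliton on the right state.
- In between, it consists of periodic waves with $a>0$, arranged in finitely many fans and plateaus.

On a *plateau*, $p$ is constant. On a *fan*, $p$ is a $C^1$ solution of (16) with $dp/ds\ne0$. We speak of a $j$-fan when $s=v_j$.

#### a) Cnoidal undular bores

Let $u^+>0$ and $\nu(u^--u^+)>0$. For $\epsilon=0$, the curve $\Gamma(c^+)$ is the Gurevich–Pitaevskii solution

$$c=c^+,\qquad \Sigma=2u^++\nu\Delta,\qquad 0\le\Delta\le|c^+-u^+|.\tag{34}$$

On it, $\Sigma$ is bounded away from zero. Away from the soliton edge, $ds/d\Delta$ has a positive lower bound, by $\partial v_2/\partial r_2>0$ and (27).

Thus (26) is a regular differential equation up to $\Delta=0$. For small $\epsilon$, the curve $\Gamma(c^+)$ reaches the harmonic edge with $s$ strictly monotone. The end value $c=c^++O(\epsilon)$ is analytic in $(c^+,\epsilon)$, so it equals $u^-$ for a unique $c^+=u^-+O(\epsilon)$.

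We obtain a bore consisting of one 2-fan, with edge speeds

$$s^-=\nu[12(u^+)^2-6(u^-)^2]+O(\epsilon),\qquad s^+=\nu[2(u^+)^2+4(u^-)^2]+O(\epsilon).\tag{35}$$

The construction is locally uniform in $u^\pm$.

#### b) Rarefaction waves

Let $u^+>0$ and $\nu(u^+-u^-)>0$. For small $\epsilon$, the function $f'$ increases strictly as $u$ moves from $u^-$ to $u^+$. The equation $f'(u)=x/t$ then defines the rarefaction wave.

#### c) Solibores ($\nu=-1$)

The function $Q$ can have double zeros at both $u^+$ and $u^*$ exactly when

$$F(u^*)-F(u^+)-\tfrac12[f(u^*)+f(u^+)](u^*-u^+)=0.$$

For $\epsilon=0$ the left side is $\frac12(u^*-u^+)^3(u^*+u^+)$. Hence there is a unique root $u^*=-u^++O(\epsilon)$.

Between the two zeros, $Q=(u-u^*)^2(u-u^+)^2[1+O(\epsilon)]>0$. So (5) has a kink from $u^*$ to $u^+$, with speed

$$s^k=\frac{f(u^*)-f(u^+)}{u^*-u^+}=-2(u^+)^2+O(\epsilon).$$

#### d) Composite bores ($\nu=1$)

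Let $-u^-<u^+<0$ and put $\Delta_0=2|u^+|$. The Gardner bore is $c=u^-$, $\Sigma=\max(\Delta-\Delta_0,0)$. Its part $\Delta<\Delta_0$ is the trigonometric bore, on which $s=3\Delta^2-6(u^-)^2$. We assume that

$$\chi(u^-,a)\ne0\qquad\text{for }0\le a\le\Delta_0^2.\tag{36}$$

Put $q=\Sigma/\Delta$ and consider the wedge

$$|q|\le q_1,\qquad 0<\Delta\le\Delta_1\equiv\frac{\Delta_0}{1-q_1/2},\qquad |c-u^-|\le q_1,$$

where $q_1$ is small and independent of $\epsilon$. By (32), in the wedge $\eta$ has the sign of $\epsilon\chi$, and $|\eta|$ lies between two positive multiples of $|\epsilon|$. The derivatives of $\eta$ and $\beta$ are $O(\epsilon)$. Along any trajectory in the wedge, $c$ changes by only $O(\epsilon)$.

In the rest of this subsection, primes denote $d/d\Delta$. Equations (25) and (26) give

$$\Delta q'=\beta-q+\eta/q,\tag{37}$$

$$s'=\Delta\big[6+3\Sigma'+O(q_1+|\epsilon|)(1+|\Sigma'|)\big].\tag{38}$$

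We fix $q_1$ so small that **$s'>0$ whenever $\Sigma'\ge-3/2$**.

Let $c^+$ range over a small fixed interval about $u^-$. As in a), the curve $\Gamma(c^+)$ runs from the soliton edge to $\Delta=\Delta_1$ with $s$ strictly decreasing. It enters the wedge with

$$\Sigma=\Delta_1-\Delta_0+O(\epsilon),\qquad c=c^++O(\epsilon).$$

These estimates also hold after differentiation in $c^+$. What happens next depends on the sign of $\eta$.

**(i) The case $\epsilon\chi<0$: a single fan.** Follow $\Gamma(c^+)$ towards smaller $\Delta$. On $q=q_1$, equation (37) gives $\Delta q'>0$. On $q=|\eta|/2$, it gives

$$\Delta\,(q-|\eta|/2)'=-1+O(\epsilon)<0.$$

The curve therefore cannot leave the region $|\eta|/2\le q\le q_1$. It stays in $b>0$ and tends to a point of the line $\Delta=\Sigma=0$. In this region $\Sigma'=\beta-|\eta|/q\ge-1+O(\epsilon)$, so $s$ is strictly monotone along the whole curve.

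It remains to match the left state. Let $(\tilde\Sigma,\tilde c)$ be the derivative of $(\Sigma,c)$ in $c^+$ at fixed $\Delta$. Since $\epsilon/q$ is bounded,

$$\tilde\Sigma'=\Big[\frac{|\eta|\Delta}{\Sigma^2}+O(1)\Big]\tilde\Sigma+O(1)\,\tilde c,\qquad \tilde c'=O(\epsilon)(|\tilde\Sigma|+|\tilde c|).$$

The singular coefficient is positive, so it damps $\tilde\Sigma$ as $\Delta$ decreases. Gronwall's inequality bounds $(\tilde\Sigma,\tilde c)$ and gives $\tilde c=1+O(\epsilon)$, uniformly in $\Delta>0$.

The end value of $c$ is thus a continuous, strictly increasing function $c^++O(\epsilon)$. It equals $u^-$ for exactly one $c^+$, and this gives a bore made of a single 2-fan.

Wherever $\Sigma\ge|\epsilon|^{1/2}$, we have $\Sigma'=1+O(|\epsilon|^{1/2})$. Hence $\Sigma=\max(\Delta-\Delta_0,0)+O(|\epsilon|^{1/2})$.

**(ii) The case $\epsilon\chi>0$: two fans and a plateau.** We construct each fan and then join them.

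*The trailing fan.* The line $\Delta=\Sigma=0$ consists of equilibria of the vector field (26). Their transverse eigenvalues solve $\mu^2-\beta\mu-\eta=0$ and now have opposite signs. The negative one is $\mu_-=-\eta[1+O(\epsilon)]$.

By the stable manifold theorem for a normally hyperbolic line of equilibria, exactly one trajectory with $\Delta>0$ tends to $(c,\Delta,\Sigma)=(u^-,0,0)$ in forward time. Along it, $q\to\mu_-$.

To continue this trajectory to larger $\Delta$, write $q=-\eta(1+\vartheta)$. Then $\Sigma'=\vartheta+O(\epsilon)+O(\vartheta^2)$. On the surfaces $\vartheta=\pm C|\epsilon|$,

$$\Delta\big[q+\eta(1\pm C|\epsilon|)\big]'=\pm C|\epsilon|+O(\epsilon)+O(C^2\epsilon^2),$$

where the implied constants do not depend on $C$. For large $C$ and small $\epsilon$, the trajectory starts in the band $|\vartheta|\le C|\epsilon|$ and cannot leave it as $\Delta$ increases.

It is therefore a graph $\Sigma_*(\Delta)$, $c_*(\Delta)$ over $0<\Delta\le\Delta_1$, with

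$$\Sigma_*=-\eta\Delta[1+O(\epsilon)]<0,\qquad \Sigma_*'=O(\epsilon),\qquad c_*'=O(\epsilon).\tag{39}$$

By (38), $s$ increases along it. This is a 1-fan issuing from the left state.

*The leading fan.* On $\Gamma(c^+)$ we now have $\Sigma'\ge\beta$, so $s$ is monotone and $\Sigma$ can serve as the independent variable:

$$\frac{d\Delta}{d\Sigma}=h\equiv\frac\Sigma{\beta\Sigma+\eta\Delta},\qquad \frac{dc}{d\Sigma}=\epsilon(\gamma_1\Delta+\gamma_2\Sigma)\,h.\tag{40}$$

Since $0\le h\le1+O(\epsilon)$, the curve reaches $\Sigma=0$ with $\Delta\ge\Delta_0-O(\epsilon)$. In particular, it does not reach the harmonic edge. On this range,

$$h=1+O\Big(\frac{|\epsilon|}{\Sigma+|\epsilon|}\Big),\qquad |h_\Delta|+|h_c|=O\Big(\frac{|\epsilon|\Sigma}{(\Sigma+|\epsilon|)^2}\Big)=O(1).$$

The first estimate gives $\Delta=\Delta_0+\Sigma+O(\epsilon\ln|\epsilon|)$. The second, with Gronwall's inequality, gives $\partial\Delta/\partial c^+=O(1)$ and $\partial c/\partial c^+=1+O(\epsilon)$ at fixed $\Sigma$.

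*The junction.* Along $\Gamma(c^+)$, the function $\Sigma+\Sigma_*(\Delta)$ has $\Sigma$-derivative $1+O(\epsilon)$. It is negative at $\Sigma=0$ and positive at the entrance to the wedge. So it has exactly one zero $\Sigma_J>0$, and $\partial\Sigma_J/\partial c^+=O(\epsilon)$.

At this zero, the mismatch $c-c_*(\Delta)$ equals $c^+-u^-+O(\epsilon)$ and has $c^+$-derivative $1+O(\epsilon)$. It vanishes for exactly one $c^+$.

For that value, the two fans end at the points $(c_J,\Delta_J,\mp\Sigma_J)$. These represent the same periodic wave. The 1-fan arrives at it with $s=v-\kappa\Delta_J\Sigma_J$, and the 2-fan leaves it with the larger speed $s=v+\kappa\Delta_J\Sigma_J$. Keeping this wave constant between the two speeds completes the bore.

The plateau has width $2\kappa\Delta_J\Sigma_J=6\eta\Delta_J^2[1+O(\epsilon)]$ in $x/t$. Since $\Delta_J=\Delta_0+O(\epsilon\ln|\epsilon|)$, this is

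$$s_{\rm pl}=24\,\epsilon\,(u^+)^2\,\chi\big(u^-,4(u^+)^2\big)+O(\epsilon^2\ln|\epsilon|).\tag{41}$$

**Common properties.** In both cases the trailing edge lies on $a=b=0$, with $c=u^-$. By Section III C, its wavenumber satisfies (22). Inserting this in $s^-=f'(u^-)-3k^2$ proves (4).

In both cases $b>0$ inside the bore, which gives strict hyperbolicity. Also, $p$ and $s$, as functions of the curve parameter, converge uniformly to their Gardner values as $\epsilon\to0$. The limiting $s$ is continuous and strictly monotone, so $p(s)$ converges uniformly as well.

#### e) Local uniqueness

Consider any bore whose edge speeds and states $p(s)$ lie within a distance $d$ of those of the Gardner bore in a) or d). Here both curves are extended by their end values, and the oscillation interval is the one that continues the Gardner wave. For small $d$, independent of $\epsilon$, the bore lies in the neighbourhoods used in Sections III B and III C. We follow it towards smaller $s$.

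The piece adjacent to $s^+$ is a fan. It is not a 1-fan, because $v_1$ is far from $s^+$. It is not a 3-fan, because by (24) $v_3$ increases with $\delta$. So it lies on some $\Gamma(c^+)$.

While $b>0$, the bore can leave $\Gamma(c^+)$ only through a plateau, which must end at $s=v_1$ and be followed by a 1-fan. No further plateau is possible, since a plateau with $s<v_1$ could never end.

If instead the bore follows $\Gamma(c^+)$ to $\Sigma=0$ with $\Delta>0$, a plateau is impossible for the same reason. No fan lies in $b=0$, because $\eta\ne0$. By (28), the bore must again continue as a 1-fan.

By (28), a 1-fan cannot arrive at $\Sigma=0$, $\Delta>0$ as $s$ decreases. It must therefore run to $\Delta=0$. By (27), it cannot arrive there with $\Sigma<0$, since $s$ would then be increasing. So it tends to $(u^-,0,0)$. This leaves three possibilities.

- In case a), $\Sigma$ is bounded away from zero, so there is no 1-fan.
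- In case d)(i), $\Sigma'=\beta+\eta\Delta/\Sigma>0$ for $\Sigma<0$, so a negative $\Sigma$ cannot tend to zero as $\Delta$ decreases. Again there is no 1-fan.
- In case d)(ii), a 1-fan is necessary, and it is the trajectory (39). Closeness to the Gardner bore forces it to end before $\Delta_1$. Since $\Sigma_*\ne0$, it is joined to $\Gamma(c^+)$ by a plateau.

In each case the matching condition determines $c^+$ uniquely, as shown above. The bore is thus the one we constructed. In particular, the plateau in d)(ii) cannot be avoided.

### B. Classification for $\nu=-1$

We number the regions as in [7], and write UB, RW and SB for a cnoidal undular bore, a rarefaction wave and a solibore. Waves are listed from left to right. All eight patterns persist.

**Region 5**, $0<u^-<u^+$: $\{u^-\ \mathbf{UB}\ u^+\}$, by a).

**Region 4**, $0<u^+<u^-$: $\{u^-\ \mathbf{RW}\ u^+\}$, by b).

**Region 3**, $-u^-<u^+<0$: $\{u^-\ \mathbf{RW}\ (u^*)\ \mathbf{SB}\ u^+\}$. Here $0<u^*<u^-$. The right edge of the rarefaction wave has speed $-6(u^+)^2+O(\epsilon)<s^k$, so the two waves are correctly ordered.

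**Region 2**, $u^+<-u^-<0$: $\{u^-\ \mathbf{UB}\ (u^*)\ \mathbf{SB}\ u^+\}$. Here $u^*>u^-$, and (35) gives $s^k-s^+=4(u^-)^2+O(\epsilon)>0$.

**Regions 1, 8, 7 and 6** are the reflections of Regions 5, 4, 3 and 2 respectively.

### C. Classification for $\nu=1$

**Region 5**, $0<u^-<u^+$: $\{u^-\ \mathbf{RW}\ u^+\}$, by b).

**Region 4**, $0<u^+<u^-$: $\{u^-\ \mathbf{UB}\ u^+\}$, by a).

**Region 3**, $-u^-<u^+<0$, under condition (36). Write $\mathbf{UB}_j$ for a $j$-fan and $\mathbf{PW}$ for a uniform periodic wave. By d), the Gardner pattern is replaced by

$$\{u^-\ \mathbf{UB}_2\ u^+\}\quad\text{if }\epsilon\chi<0,\qquad \{u^-\ \mathbf{UB}_1\ (\mathbf{PW})\ \mathbf{UB}_2\ u^+\}\quad\text{if }\epsilon\chi>0.$$

Up to errors $O(\epsilon\ln|\epsilon|)$, the plateau is located at $x/t=12(u^+)^2-6(u^-)^2$. Its waves have height $4|u^+|$ and wavenumber $2\sqrt{(u^-)^2-(u^+)^2}$.

The trailing speed (4) is independent of $u^+$. For the Gardner flux it reduces to the value $3/\alpha-6u^-(1-\alpha u^-)$ found in [7].

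**Region 2**, $u^+<-u^-<0$. The Gardner solution consists of a trigonometric bore, an algebraic soliton at its front, and a rarefaction wave. By Section III D, the double characteristic cannot persist where $\chi\ne0$. However, all three speeds merge at the algebraic soliton, and the reduction (26) fails there. We do not determine the solution in this region.

**Regions 1, 8, 7 and 6** are again the reflections of Regions 5, 4, 3 and 2, with $G(u)$ replaced by $G(-u)$.

### D. Weak steps for a general flux

Let $f$ be any analytic flux with $f''(u_0)=0$ and $f'''(u_0)\ne0$. Put $\ell=(12/|f'''(u_0)|)^{1/2}$ and

$$u=u_0+\epsilon\ell w,\qquad X=\epsilon[x-f'(u_0)t],\qquad T=\epsilon^3t.$$

Then $w$ satisfies (1) and (2), with $\nu=\operatorname{sgn}f'''(u_0)$ and $G(w)=\ell^3f^{(4)}(u_0)w^5/120$. The classification therefore applies to small $d_\pm=u^\pm-u_0$ with a fixed ratio.

Suppose that $f'''(u_0)>0$, $f^{(4)}(u_0)\ne0$ and $-1<d_+/d_-<0$. By (33), condition (36) holds automatically. **The bore contains a plateau exactly when $f^{(4)}(u_0)\,d_->0$.** By (41), its width in $x/t$ is

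$$s_{\rm pl}=2\,|f^{(4)}(u_0)|\;d_+^2\sqrt{d_-^2-d_+^2}\;\big[1+O(d_-\ln|d_-|)\big].\tag{42}$$

Steps of opposite polarity thus produce different wave patterns, whereas for the Gardner equation they produce mirror images.

If instead $f(u_0+w)-f(u_0)$ is odd in $w$, the small parameter is $\epsilon^2$ and $G\propto f^{(5)}(u_0)w^6$. By (33), both polarities then have a plateau if $f^{(5)}(u_0)>0$, and neither has one if $f^{(5)}(u_0)<0$.

## V. CONCLUSIONS AND OUTLOOK

We have extended the modulation solution of the step problem from the Gardner equation to non-integrable analytic fluxes. Cnoidal bores, rarefaction waves, solibores and their combinations are structurally stable. The trigonometric bore is not, unless the perturbation is again of Gardner type to first order. Within a composite bore, it becomes either the tail of the cnoidal fan or a separate fan of the slower family. In the second case a uniform periodic wave appears between the two fans, a pattern absent from the Gardner classification. In both cases the trailing edge is fixed at the instability threshold and has the speed (4).

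Three questions remain open. The first is the structure near the algebraic soliton in Regions 2 and 6 for $\nu=1$. The second is the case in which $\chi$ has a zero along the bore, which by (33) does not occur for generic weak steps. The third is whether solutions of (1) converge to these modulation solutions at large times. Formulae (4) and (42) give predictions that direct simulations could test.
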